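\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmds}[thm]{Reminders}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\anch}{anch}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\nn{\mathbb N_{0}}
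\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\st{\mbox{\rm *}}
\def\lra{\longrightarrow}

\begin{document}

\title[CLOSURES OF SETS OF SUPPORTING DEGREES]{CLOSURES OF THE SETS OF SUPPORTING DEGREES OF MULTI-GRADED LOCAL COHOMOLOGY MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a finitely generated graded module over a standard multi-graded commutative Noetherian ring $R$. Brodmann and Sharp characterized, by means of annihilators, when the supporting degrees of the first few local cohomology modules of $M$ lie on finitely many translates of coordinate hyperplanes. When $R$ has a dualizing complex or is a quotient of a regular ring, they also gave a criterion in terms of local depths.

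We show that, for every Noetherian $\Z^r$-graded ring, there is a smallest finite union of cosets containing these degrees, and we compute it from the localizations of $M$. It follows that the depth criterion needs no hypothesis on the ring. We also extend the theorem of Brodmann and Sharp on anchor points to all gradings and all graded ideals.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}

The aim of this paper is to locate the degrees in which the first few local cohomology modules of a multi-graded module are non-zero. We sharpen the theorems of M.~P.~Brodmann and R.~Y.~Sharp \cite{BS} on this question, and we remove their restrictions on the ring and on the grading.

We first recall what is known. Let $R$ be a commutative Noetherian ring graded by a finitely generated torsion-free Abelian group $G$, let $\fb$ be a graded ideal, and let $M$ be a finitely generated graded $R$-module. The set of {\em supporting degrees\/} of a graded module $N$ is $\cS(N):=\{g\in G: N_g\neq0\}$. For an ideal $\fa$, put
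\begin{align*}
f^{\fa}_{\fb}(M)&:=\inf\left\{i\in\nn:\fa\not\subseteq\sqrt{(0:_RH^i_{\fb}(M))}\right\},\\
\lambda^{\fa}_{\fb}(M)&:=\inf\left\{\depth M_{\fp}+\height(\fb+\fp)/\fp:\fp\in\Spec(R)\setminus\Var(\fa)\right\}.
\end{align*}
One always has $f^{\fa}_{\fb}(M)\leq\lambda^{\fa}_{\fb}(M)$, and Faltings' Annihilator Theorem \cite{Fal} gives equality if $R$ has a dualizing complex or is a quotient of a regular ring. T.~Kawasaki \cite{Kaw} proved equality under weaker conditions: $R$ is universally catenary, the formal fibres of its localizations are Cohen--Macaulay, and finitely generated $R$-algebras have open Cohen--Macaulay loci. Equality can fail for general Noetherian rings (see \cite[\S1]{Kaw}).

For positively $\Z$-graded rings, T.~Marley \cite{Mar} showed that $f^{R_+}_{\fb}(M)$ is the least $i$ for which $\cS(H^i_{\fb}(M))$ is infinite. Brodmann and Sharp extended this to standard $\nn^r$-graded rings. For $\mathbf m\in\nn^r$, let $\cP(\mathbf m):=\{l:m_l\neq0\}$, and let $g^{\cP(\mathbf m)}_{\fb}(M)$ be the least $i$ for which $\cS(H^i_{\fb}(M))$ cannot be covered by finitely many hyperplanes $n_l=\text{constant}$ with $l\in\cP(\mathbf m)$. Then \cite[Theorem 5.21]{BS} states that, for $\emptyset\neq\mathcal T\subseteq\nn^r$ and $\fa=\sum_{\mathbf m\in\mathcal T}R_{\mathbf m}R$,
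\begin{equation}\label{old}
\inf\left\{g^{\cP(\mathbf m)}_{\fb}(M):\mathbf m\in\mathcal T\right\}=f^{\fa}_{\fb}(M)\leq\lambda^{\fa}_{\fb}(M),
\end{equation}
with equality under Faltings' hypotheses. Kawasaki's conditions can be substituted for these. G.~Colom\'e-Nin and J.~Elias \cite{CE} obtained related results for certain non-standard gradings, when $R_0$ is local and $\fb$ is the maximal graded ideal; their depth formula assumes that $R_0$ is a quotient of a regular ring. These results say whether a covering of a prescribed shape exists, but not which covering is needed.

Our main result, Theorem \ref{main}, identifies the best covering. For a graded prime ideal $\fp$, let $G_{\fp}$ be the subgroup of $G$ generated by $\cS(R/\fp)$, and let $M_{(\fp)}$ be the homogeneous localization of $M$ at $\fp$. We prove that, for every $j$,
\begin{equation}\label{new}
\overline{\bigcup_{i\leq j}\cS\big(H^i_{\fb}(M)\big)}\;=\bigcup_{t+\height(\fb+\fp)/\fp\,\leq\,j}\cS\big(H^t_{\fp}(M_{(\fp)})\big),
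\end{equation}
where $\fp$ runs through the graded prime ideals and the bar denotes closure in the profinite topology of $G$. We also prove that this set is a {\em finite\/} union of cosets of the form $g+G_{\fp}$. It is therefore the smallest finite union of cosets that contains the supporting degrees of $H^0_{\fb}(M),\ldots,H^j_{\fb}(M)$. Moreover, the cosets can be chosen so that each of them contains arbitrarily large boxes of supporting degrees. The ring is an arbitrary Noetherian $G$-graded ring, and the grading need not be standard or positive.

One inclusion in \eqref{new} is proved in \S\ref{lo} and the other in \S\ref{up}. In \S\ref{an} we deduce an annihilator theorem for arbitrary gradings. In particular, {\em equality always holds in\/} \eqref{old}. Thus the Annihilator Theorem is valid for these ideals $\fa$ even over rings for which it fails in general.

The other main theorem of \cite{BS} expresses the ends of certain local cohomology modules through anchor points, which Sharp had introduced in \cite{Sha} alongside a singly graded analogue of the Annihilator Theorem. It requires a condition on $\fb$ that the irrelevant ideal $R_+$ usually fails when $r>1$. In \S\ref{ap} we remove that condition, and we relate the outcome to work of Huy T\`ai H\`a \cite{Ha} and of M.~Chardin and R.~Holanda \cite{CH}.

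Some of our methods have precedents. Noetherian induction on the support, using an element that annihilates low local cohomology, occurs in \cite{Kaw}, and R.~Takahashi \cite{Tak} carried out such an induction for complexes. The comparison of annihilators for a module with those for the rings $R/\fp$ is in the spirit of C.~Zhou \cite{Zho}. Two points are particular to the present argument. To show that a graded component is non-zero, one may first multiply by elements of degree $0$, so that annihilators are needed only over a dense open subset of the base; there they exist for every ring. The degree shifts created by the induction are then eliminated by varying an exponent.

\section{\sc Background results and notation}

\begin{ntn}\label{nt}
We write $\N$ and $\nn$ for the sets of positive and of non-negative integers. Throughout, $G$ is a finitely generated torsion-free Abelian group, $R=\bigoplus_{g\in G}R_g$ is a commutative Noetherian $G$-graded ring, $\fb$ is a graded ideal of $R$, and $M$ is a finitely generated graded $R$-module. Shifts are given by $N(a)_g=N_{g+a}$. The set of graded prime ideals is denoted by $\st\Spec(R)$, and $\st\Var(\fb):=\Var(\fb)\cap\st\Spec(R)$.

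For a prime ideal $\fp$ we put
$$\delta(\fp):=\height(\fb+\fp)/\fp,$$
which is $\infty$ if $\fb+\fp=R$. The zero module has depth $\infty$. If $\fp$ is graded, then $Q_{\fp}:=\cS(R/\fp)$ is a submonoid of $G$, and $G_{\fp}=Q_{\fp}-Q_{\fp}$. A {\em coset\/} means a coset of any subgroup of $G$, the zero subgroup included.
\end{ntn}

\begin{rmds}\label{gr}
We shall use the following facts.
\begin{enumerate}
\item The ring $R_0$ is Noetherian, and $R$ is a finitely generated $R_0$-algebra (S.~Goto and K.~Yamagishi \cite{GY}).
\item The annihilator and the associated prime ideals of a graded module are graded. A finitely generated graded module has a finite filtration with factors of the form $(R/\fq)(-a)$, where $\fq\in\st\Spec(R)$ and $a\in G$. (See \cite[\S1]{GW}.)
\item Let $\fp\in\st\Spec(R)$ and let $N$ be a graded $R_{(\fp)}$-module. Then $\cS(N)$ is a union of cosets of $G_{\fp}$, because $R_{(\fp)}$ has a unit in each degree belonging to $G_{\fp}$. Also, $N\neq0$ if and only if $N_{\fp}\neq0$.
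\item Let $\fq\in\st\Spec(R)$. The \v Cech complex on homogeneous generators of $\fb$ shows that $H^i_{\fb}(R/\fq)$ is annihilated by $\fq$ and that $\cS(H^i_{\fb}(R/\fq))\subseteq G_{\fq}$.
\end{enumerate}
\end{rmds}

\begin{defs}\label{top}
The closure of $X\subseteq G$ in the profinite topology is
$$\overline X:=\bigcap_{e\in\N}(X+eG).$$
For each subgroup $H$ we have $\bigcap_{e\in\N}e(G/H)=0$. Hence every finite union of cosets is closed.

We say that $X$ is {\em thick in\/} a coset $\Gamma=g+H$ if, for each finite subset $\Phi$ of $H$, there exists $\gamma\in\Gamma$ with $\gamma+\Phi\subseteq X$. In that case $\Gamma\subseteq\overline X$, as one sees by taking for $\Phi$ a set of representatives of $H/eH$.
\end{defs}

Our inductions require complexes as well as modules.

\begin{rmds}\label{cx}
Let $\cD$ be the derived category of bounded complexes of graded $R$-modules with finitely generated cohomology. For $C\in\cD$, let $H^i_{\fb}(C)$ be the $i$th local hypercohomology module, and let $\Supp C:=\bigcup_s\Supp H^s(C)$, a closed subset of $\Spec(R)$.
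\begin{enumerate}
\item Refining the truncations of $C$ by means of \ref{gr}(ii), we obtain exact triangles
$$C_{k-1}\lra C_k\lra P_k\lra\qquad(k=1,\ldots,\ell),$$
with $C_0=0$, $C_{\ell}=C$ and
$$P_k=(R/\fq_k)(-a_k)[-s_k],\qquad s_1\leq\cdots\leq s_{\ell}.$$
The modules $(R/\fq_k)(-a_k)$ with $s_k=s$ are the factors of a filtration of $H^s(C)$. We call this a {\em prime filtration\/} of $C$.
\item Let $\fp\in\st\Spec(R)$, and suppose that no $\fq_k$ is strictly contained in $\fp$. Then the cohomology of $C_{(\fp)}$ is annihilated by a power of $\fp$, so that $H^s_{\fp}(C_{(\fp)})\cong H^s(C)_{(\fp)}$. This module is non-zero in degree $g$ if and only if there is a $k$ with $s_k=s$, $\fq_k=\fp$ and $a_k\in g+G_{\fp}$.
\item Let $\mathbf y=y_1,\ldots,y_m$ be homogeneous elements of degrees $d_1,\ldots,d_m$, and put $d_I:=\sum_{l\in I}d_l$ for $I\subseteq\{1,\ldots,m\}$. The cohomological Koszul complex $K(\mathbf y;C)\in\cD$ is an iterated extension of the complexes $C(d_I)[-\#I]$. Its cohomology is annihilated by each $y_l$, and its support lies in $\Supp C$. For $m=1$ there is an exact triangle
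$$K(y_1;C)\lra C\stackrel{y_1}{\lra}C(d_1)\lra.$$
With $\mathbf y^n:=y_1^n,\ldots,y_m^n$, we have $H^t_{\mathbf yR}(C)\cong\varinjlim_nH^t(K(\mathbf y^n;C))$ as graded modules.
\end{enumerate}
\end{rmds}

\begin{defs}\label{cr}
Let $C\in\cD$ and $j\in\Z$. We put
$$\cS_j(C):=\bigcup_{i\leq j}\cS(H^i_{\fb}(C)).$$
A pair $(\fp,g)\in\st\Spec(R)\times G$ is {\em $j$-critical for $C$\/} if
$$H^t_{\fp}(C_{(\fp)})_g\neq0\quad\text{for some integer $t$ with }t+\delta(\fp)\leq j.$$
We then call $g+G_{\fp}$ a {\em $j$-critical coset for $C$}. The union of all these cosets is denoted by $\cL_j(C)$. By \ref{gr}(iii),
$$\cL_j(C)=\bigcup_{\fp\in\st\Spec(R)}\ \bigcup_{t\leq j-\delta(\fp)}\cS\big(H^t_{\fp}(C_{(\fp)})\big).$$
Again by \ref{gr}(iii), a graded prime ideal $\fp$ occurs in a $j$-critical pair for $M$ if and only if $\depth M_{\fp}+\delta(\fp)\leq j$.
\end{defs}

\section{\sc Supporting degrees forced by local behaviour}\label{lo}

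In this section we prove that $\cL_j(C)\subseteq\overline{\cS_j(C)}$. We start with a well-known observation.

\begin{lem}\label{faith}
If $\fp$ is a prime ideal with $\delta:=\delta(\fp)<\infty$, then $H^{\delta}_{\fb}(R/\fp)$ is a faithful $R/\fp$-module.
\end{lem}

\begin{proof}
Localize $R/\fp$ at a minimal prime of $(\fb+\fp)/\fp$ of height $\delta$, to obtain a local domain $(B,\fn)$ of dimension $\delta$. The module in question localizes to $H^{\delta}_{\fn}(B)$. By Grothendieck's theorems \cite[6.1.2, 6.1.4]{LC}, this is non-zero, whereas $H^{\delta}_{\fn}(B/cB)=0$ for $0\neq c\in B$. So $c$ acts surjectively on $H^{\delta}_{\fn}(B)$ and does not annihilate it.
\end{proof}

\begin{defi}
Let $\fp\in\st\Spec(R)$ and let $\Gamma$ be a coset of $G_{\fp}$. For a graded module $N$, put $N_{\Gamma}:=\bigoplus_{\gamma\in\Gamma}N_{\gamma}$. This subgroup is stable under multiplication by homogeneous elements of $R\setminus\fp$. We say that $N$ is {\em $\fp$-negligible on $\Gamma$\/} if $uN_{\Gamma}=0$ for some homogeneous $u\in R\setminus\fp$.
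\end{defi}

\begin{lem}\label{neg}
Let $\fp$ and $\Gamma$ be as above.
\begin{enumerate}
\item If $N'\to N\to N''$ is an exact sequence of graded modules, and $N'$ and $N''$ are $\fp$-negligible on $\Gamma$, then so is $N$.
\item If $N$ is not $\fp$-negligible on $\Gamma$, then $\cS(N)$ is thick in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $u'N'_{\Gamma}=0$ and $u''N''_{\Gamma}=0$, with $u',u''$ homogeneous and outside $\fp$, then $u'u''N_{\Gamma}=0$.

(ii) Let $\Phi\subseteq G_{\fp}$ be finite. There exists $w\in Q_{\fp}$ with $w+\Phi\subseteq Q_{\fp}$. For each $v\in\Phi$, choose $u_v\in R_{w+v}\setminus\fp$. The product of the $u_v$ lies outside $\fp$, so it fails to annihilate some $\xi\in N_{\gamma}$ with $\gamma\in\Gamma$. Then $u_v\xi\neq0$ for each $v$, and so $\gamma+w+\Phi\subseteq\cS(N)$.
\end{proof}

\begin{prop}\label{low}
Let $C\in\cD$, and let $(\fp,g)$ be $j$-critical for $C$. Let $y_1,\ldots,y_m$ be homogeneous generators of $\fp$, of degrees $d_1,\ldots,d_m$. Then, for each sufficiently large $n\in\N$, there exist $I\subseteq\{1,\ldots,m\}$ and $i\leq j$ such that $H^i_{\fb}(C)$ is not $\fp$-negligible on $g+nd_I+G_{\fp}$.
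\end{prop}

\begin{proof}
Choose $t$ with $t+\delta(\fp)\leq j$ and $H^t_{\fp}(C_{(\fp)})_g\neq0$. By \ref{cx}(iii), for all large $n$ the complex $K:=K(\mathbf y^n;C)$ satisfies $(H^t(K)_{(\fp)})_g\neq0$. Fix such an $n$ and put $\Gamma:=g+G_{\fp}$. In this proof, `negligible' means `$\fp$-negligible on $\Gamma$'.

Take a prime filtration $K_0,\ldots,K_{\ell}$ of $K$, with factors $P_k=(R/\fq_k)(-a_k)[-s_k]$. Every $\fq_k$ contains $\fp$. Call $k$ {\em relevant\/} if $\fq_k=\fp$ and $a_k\in\Gamma$. By \ref{cx}(ii), some relevant $k$ has $s_k=t$. Let $\kappa$ be the least relevant index and put $s:=s_{\kappa}$; then $s\leq t$. Let $h$ be the least integer for which $H^h_{\fb}(R/\fp)$ is faithful over $R/\fp$. By Lemma \ref{faith}, $h$ exists and $h\leq\delta(\fp)$. Thus $s+h\leq j$.

If $k$ is not relevant, then $H^i_{\fb}(P_k)$ is negligible for every $i$. Indeed, by \ref{gr}(iv), either it is annihilated by a homogeneous element of $\fq_k\setminus\fp$, or it vanishes in all degrees in $\Gamma$. If $k$ is relevant, then
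$$H^i_{\fb}(P_k)=H^{i-s_k}_{\fb}(R/\fp)(-a_k)$$
has all its supporting degrees in $\Gamma$ and has a graded annihilator. So it is negligible if and only if it is not faithful over $R/\fp$. Since $s_k\geq s$ for relevant $k$, it follows that $H^{s+h-1}_{\fb}(P_k)$ is negligible for {\em all\/} $k$, while $H^{s+h}_{\fb}(P_{\kappa})$ is not negligible.

We now apply Lemma \ref{neg}(i) repeatedly. No index less than $\kappa$ is relevant, so all the $H^i_{\fb}(K_{\kappa-1})$ are negligible. The exact sequence
$$H^{s+h}_{\fb}(K_{\kappa})\lra H^{s+h}_{\fb}(P_{\kappa})\lra H^{s+h+1}_{\fb}(K_{\kappa-1})$$
then shows that $H^{s+h}_{\fb}(K_{\kappa})$ is not negligible. The exact sequences
$$H^{s+h-1}_{\fb}(P_k)\lra H^{s+h}_{\fb}(K_{k-1})\lra H^{s+h}_{\fb}(K_k)\qquad(k>\kappa)$$
show in turn that $H^{s+h}_{\fb}(K)$ is not negligible.

Finally, $K$ is an iterated extension of the complexes $C(nd_I)[-\#I]$. Hence, for some $I$, the module $H^{s+h-\#I}_{\fb}(C)(nd_I)$ is not negligible. This is the assertion, with $i=s+h-\#I$.
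\end{proof}

\begin{cor}\label{lowcor}
For all $C\in\cD$ and $j\in\Z$, we have $\cL_j(C)\subseteq\overline{\cS_j(C)}$.
\end{cor}

\begin{proof}
Let $(\fp,g)$ be $j$-critical and let $e\in\N$. Apply Proposition \ref{low} with $n$ a large multiple of $e$. By Lemma \ref{neg}(ii), $g+nd_I\in\overline{\cS_j(C)}$ for some $I$. Hence $g\in\cS_j(C)+eG$.
\end{proof}

\section{\sc The closure of the set of supporting degrees}\label{up}

The next lemma is our substitute for a dualizing complex. Its proof uses the classical device of spreading out a Noether normalization of the generic fibre. It is essential that the element $x$ has degree $0$.

\begin{lem}\label{gen}
Let $\fp\in\st\Spec(R)$. There exist $x\in R_0\setminus\fp$ and a homogeneous $c\in R\setminus\fp$ such that
$$c\,H^i_{\fb}(R/\fp)_x=0\quad\text{for all }i<\delta(\fp).$$
\end{lem}

\begin{proof}
Put $A:=R/\fp$, let $F$ be the field of fractions of $A_0$, and let $B:=A\otimes_{A_0}F$. By \ref{gr}(i), $B$ is an affine domain over $F$. It suffices to find suitable non-zero elements $x\in A_0$ and $c\in A$.

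If $\fb B=B$, then $\fb A$ contains a non-zero $x\in A_0$. Then $H^i_{\fb}(A)_x=0$ for all $i$, and we take $c=1$.

Suppose that $\fb B\neq B$, and put $\eta:=\height\fb B$. As $B$ is a localization of $A$, we have $\eta\geq\delta(\fp)$. By Noether normalization \cite[Theorem 13.3]{Eis}, $B$ is finite over a polynomial subring $F[y_1,\ldots,y_e]$ with $y_1,\ldots,y_{\eta}\in\fb B$. (The $y_l$ need not be homogeneous.) After multiplying by non-zero elements of $A_0$, we may assume that all the $y_l$ lie in $A$ and that $y_1,\ldots,y_{\eta}\in\fb A$. Take equations of integral dependence for finitely many generators of the $A_0$-algebra $A$, and let $0\neq x\in A_0$ be a common denominator for their coefficients. Then $A_x$ is finite over the polynomial ring $T:=(A_0)_x[y_1,\ldots,y_e]$.

As $A_x$ is a finitely generated torsion-free $T$-module, there are a free $T$-submodule $W$ and a non-zero $c'\in T$ with $c'A_x\subseteq W$. So multiplication by $c'$ on $A_x$ factors $T$-linearly through $W$. The ideal $J:=(y_1,\ldots,y_{\eta})T$ is generated by a $W$-regular sequence of length $\eta$. Therefore $c'H^i_J(A_x)=0$ for $i<\eta$. Since $JA_x\subseteq\fb A_x$, there is a spectral sequence
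$$H^a_{\fb}(H^i_J(A_x))\Longrightarrow H^{a+i}_{\fb}(A_x),$$
and it shows that $(c')^{\eta}$ annihilates $H^i_{\fb}(A)_x$ for $i<\eta$. Thus the graded $A$-module $\bigoplus_{i<\eta}H^i_{\fb}(A)_x$ has non-zero annihilator in $A$. This annihilator is graded, and we take for $c$ any non-zero homogeneous element of it.
\end{proof}

\begin{prop}\label{cover}
For all $C\in\cD$ and $j\in\Z$, the set $\cS_j(C)$ is contained in a union $Y$ of finitely many $j$-critical cosets for $C$. For any such $Y$,
$$Y=\cL_j(C)=\overline{\cS_j(C)}.$$
\end{prop}

\begin{proof}
The second statement holds because $Y$ is closed, so that Corollary \ref{lowcor} gives $\overline{\cS_j(C)}\subseteq Y\subseteq\cL_j(C)\subseteq\overline{\cS_j(C)}$.

We prove the first statement by Noetherian induction on $\Supp C$. It is trivial if $\Supp C=\emptyset$. So suppose that $\Supp C\neq\emptyset$ and that the result holds, for all $j$, for complexes with smaller support. We argue by induction on $j$; for $j\ll0$ we have $\cS_j(C)=\emptyset$. Thus we may assume that
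$$\cL_{j-1}(C)=(b_1+H_1)\cup\cdots\cup(b_{\nu}+H_{\nu}),$$
where $\nu\in\nn$ and the $b_k+H_k$ are $(j-1)$-critical cosets. These cosets are also $j$-critical.

Take a prime filtration of $C$ as in \ref{cx}(i), and let $\fp$ be a minimal member of $\Supp C$. Then $\fp$ is graded, and no $\fq_k$ is strictly contained in it. Choose $x$ and $c$ as in Lemma \ref{gen}. After multiplying $c$ by suitable homogeneous elements outside $\fp$, we may assume that $c\in\fq_k$ whenever $\fq_k\neq\fp$. Put
$$z:=xc,\qquad d:=\deg z,\qquad K^{(n)}:=K(z^n;C)\quad(n\in\N).$$
Let $Y_0$ be the union of the cosets $a_k+G_{\fp}$ over those $k$ for which $\fq_k=\fp$ and $s_k+\delta(\fp)\leq j$. By \ref{cx}(ii), these cosets are $j$-critical for $C$. We claim that
\begin{equation}\label{lift}
\cS_j(C)\subseteq Y_0\cup\cS_j(K^{(n)})\quad\text{for all }n\geq\ell.
\end{equation}

To see this, let $g\notin Y_0$ and $i\leq j$, and let $0\neq\xi\in H^i_{\fb}(C)_g$. Put $\Gamma:=g+G_{\fp}$. Then $c$ annihilates $(H^i_{\fb}(P_k)_x)_{\Gamma}$ for each $k$. This is clear if $\fq_k\neq\fp$. If $\fq_k=\fp$ and $a_k\notin\Gamma$, the group is zero by \ref{gr}(iv). If $\fq_k=\fp$ and $a_k\in\Gamma$, then $s_k+\delta(\fp)>j$ because $g\notin Y_0$; so $i-s_k<\delta(\fp)$, and Lemma \ref{gen} applies. It follows that $c^{\ell}$ annihilates $(H^i_{\fb}(C)_x)_{\Gamma}$.

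Hence $c^{\ell}x^e\xi=0$ for some $e\in\nn$. If $x^e\xi\neq0$, put $\xi':=x^e\xi$. Otherwise, let $\xi'$ be the last non-zero term of the sequence $\xi,x\xi,x^2\xi,\ldots$, so that $x\xi'=0$. In both cases $\xi'\neq0$ and $z^n\xi'=0$. Since $x$ has degree $0$, the element $\xi'$ still has degree $g$. The exact sequence
$$H^i_{\fb}(K^{(n)})_g\lra H^i_{\fb}(C)_g\stackrel{z^n}{\lra}H^i_{\fb}(C)_{g+nd}$$
now shows that $g\in\cS_j(K^{(n)})$. This proves \eqref{lift}.

The support of $K^{(n)}$ lies in $\Supp C$ and does not contain $\fp$. By the inductive hypothesis, $\cS_j(K^{(n)})$ is covered by the cosets of finitely many pairs $(\fq,\gamma)$ that are $j$-critical for $K^{(n)}$. For such a pair, consider the exact sequences
$$H^{t-1}_{\fq}(C_{(\fq)})_{\gamma+nd}\lra H^t_{\fq}(K^{(n)}_{(\fq)})_{\gamma}\lra H^t_{\fq}(C_{(\fq)})_{\gamma}.$$
They show that $(\fq,\gamma)$ is $j$-critical for $C$ or $(\fq,\gamma+nd)$ is $(j-1)$-critical for $C$. Consequently, for each $n\geq\ell$, there is a finite union $Y_n$ of $j$-critical cosets for $C$ such that
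\begin{equation}\label{shift}
\cS_j(C)\subseteq Y_0\cup Y_n\cup\big(\cL_{j-1}(C)-nd\big).
\end{equation}

It remains to remove the shift. Choose an integer $e\geq\ell$ that annihilates the torsion subgroup of each $G/H_k$. We show that
$$\cS_j(C)\subseteq Y_0\cup Y_e\cup Y_{2e}\cup\cdots\cup Y_{(\nu+1)e}\cup\cL_{j-1}(C),$$
and this will complete the induction. Suppose that $g\in\cS_j(C)$ lies in none of $Y_0,Y_e,\ldots,Y_{(\nu+1)e}$. By \eqref{shift}, $g+ued\in\cL_{j-1}(C)$ for $u=1,\ldots,\nu+1$. Two values of $u$ give elements of the same coset $b_k+H_k$. Hence $d$ has finite order modulo $H_k$, so that $ed\in H_k$. Therefore $g\in b_k+H_k\subseteq\cL_{j-1}(C)$.
\end{proof}

We can now prove the main result. It applies, in particular, when $C=M$.

\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring graded by a finitely generated torsion-free Abelian group $G$, and let $\fb$ be a graded ideal. Let $C\in\cD$ and $j\in\Z$.
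\begin{enumerate}
\item We have
$$\overline{\bigcup_{i\leq j}\cS(H^i_{\fb}(C))}=\cL_j(C)=\bigcup_{\fp\in\st\Spec(R)}\ \bigcup_{t\leq j-\height(\fb+\fp)/\fp}\cS\big(H^t_{\fp}(C_{(\fp)})\big).$$
\item There are finitely many $j$-critical pairs $(\fp_1,g_1),\ldots,(\fp_{\nu},g_{\nu})$ with
$$\cL_j(C)=(g_1+G_{\fp_1})\cup\cdots\cup(g_{\nu}+G_{\fp_{\nu}}).$$
Consequently, $\cL_j(C)$ is the smallest finite union of cosets that contains $\cS(H^i_{\fb}(C))$ for all $i\leq j$.
\item Suppose that no coset can be omitted from the union in {\rm (ii)}. Then, for each $k$, there exists $i\leq j$ such that $\cS(H^i_{\fb}(C))$ is thick in $g_k+G_{\fp_k}$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Proposition \ref{cover}, since finite unions of cosets are closed.

(iii) Write $\Gamma_k:=g_k+G_{\fp_k}$. It is enough to treat $k=1$; put $\fp:=\fp_1$. By Lemma \ref{neg}(ii), we need only derive a contradiction from the assumption that $H^i_{\fb}(C)$ is $\fp$-negligible on $\Gamma_1$ for all $i\leq j$.

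Let $e\in\N$ annihilate the torsion subgroup of each $G/G_{\fp_k}$. Proposition \ref{low} involves only finitely many subsets $I$. So there are an element $d=d_I$ and an infinite set $\mathcal N\subseteq e\N$ such that, for each $n\in\mathcal N$, some $H^i_{\fb}(C)$ with $i\leq j$ is not $\fp$-negligible on $\Gamma_1+nd$. By our assumption, $nd\notin G_{\fp}$ for these $n$, and so $d$ has infinite order modulo $G_{\fp}$. By Lemma \ref{neg}(ii) and part (i), $\Gamma_1+nd\subseteq\cL_j(C)$ for all $n\in\mathcal N$.

Let $g\in\Gamma_1$. The set
$$X:=\{g+nd+eu:n\in\mathcal N,\ u\in G_{\fp}\}$$
lies in $\Gamma_1\cup\cdots\cup\Gamma_{\nu}$. It is Zariski dense in the affine subspace $V:=g+\Q d+\Q G_{\fp}$ of $G\otimes\Q$. As $V$ is irreducible, $X\cap\Gamma_k$ is Zariski dense in $V$ for some $k$. Then $V\subseteq g_k+\Q G_{\fp_k}$, so that $d$ and all elements of $G_{\fp}$ have finite order modulo $G_{\fp_k}$. In particular, $k\neq1$. By the choice of $e$, we have $X\subseteq g+G_{\fp_k}$. Since $X$ meets $\Gamma_k$, it follows that $g\in\Gamma_k$. Thus $\Gamma_1\subseteq\Gamma_2\cup\cdots\cup\Gamma_{\nu}$, a contradiction.
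\end{proof}

\begin{cor}\label{zar}
The Zariski closure of $\cS_j(M)$ in $G\otimes\Q$ is the union of the affine subspaces $g+\Q G_{\fp}$, where $(\fp,g)$ runs through the $j$-critical pairs for $M$, and finitely many of these subspaces suffice. If this closure is non-empty, its dimension is
$$\max\left\{\rank G_{\fp}:\fp\in\st\Spec(R),\ \depth M_{\fp}+\height(\fb+\fp)/\fp\leq j\right\}.$$
\end{cor}

\begin{note}
Such Zariski closures are the `quasidegree sets' of L.~F.~Matusevich, E.~Miller and U.~Walther \cite{MMW}. For the maximal graded ideal of a polynomial ring over a field, local duality shows that the quasidegree set of each single local cohomology module is a finite union of affine subspaces; see \cite[Lemma 2.7]{DMM}.
\end{note}

\begin{proof}
A polynomial function of degree at most $D$ on $g+\Q G_{\fp}$ is zero if it vanishes on a box in $g+G_{\fp}$ with more than $D$ points on each side. So Theorem \ref{main} shows that $\cS_j(M)$ and $\cL_j(M)$ have the same Zariski closure. Now use \ref{main}(ii) and the last sentence of \ref{cr}.
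\end{proof}

\begin{ex}
Let $k$ be a field, and grade $R=k[u,v,w]$ by $\deg u=(2,0)$, $\deg v=(0,1)$ and $\deg w=(1,1)$. Take $\fb=(u,v,w)$ and $M=(v,w^2)$. Then $H^0_{\fb}(M)=H^1_{\fb}(M)=0$ and $H^2_{\fb}(M)\cong H^1_{\fb}(R/M)$, so that
$$\cS_2(M)=\{(-2n,0):n\in\N\}\cup\{(1-2n,1):n\in\N\}.$$
For $\fp=(v,w)$ we have $\delta(\fp)=1$, $G_{\fp}=2\Z\times\{0\}$ and $H^1_{\fp}(M_{(\fp)})\cong(R/M)_{(\fp)}$. This prime ideal, which does not contain $\fb$, accounts for the whole closure:
$$\cL_2(M)=G_{\fp}\cup\big((1,1)+G_{\fp}\big).$$
\end{ex}

\begin{rmk}
The union over $i\leq j$ in Theorem \ref{main} cannot be replaced by a single module, even when $G=\Z$. For suitable primes $p$, M.~Chardin, S.~D.~Cutkosky, J.~Herzog and H.~Srinivasan \cite[Theorem 3.3]{CCHS} constructed a standard graded ring $R$ such that, for $n>0$, we have $H^2_{R_+}(R)_{-n}\neq0$ precisely when $n$ is a multiple of $p+1$ or $n=p^t$ with $t$ odd. The set $X:=\cS(H^2_{R_+}(R))$ is bounded above. For each $e$, it lies in the union of $(p+1)\Z$, $p^e\Z$ and a finite subset of $X$. Hence $\overline X$ meets $1+(p+1)\Z$ only in points of $X$. This intersection is infinite and bounded above, so $\overline X$ is not a finite union of cosets.
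\end{rmk}

\section{\sc An annihilator theorem for arbitrary Noetherian graded rings}\label{an}

\begin{defi}
Let $\cH$ be a finite, possibly empty, set of subgroups $H$ of $G$ with $G/H$ torsion-free. Let $\fa(\cH)$ be the ideal generated by the components $R_g$ for which $g$ lies in no member of $\cH$. We define $g^{\cH}_{\fb}(M)$ to be the least $i$ such that $\cS(H^i_{\fb}(M))$ is not contained in a finite union of cosets of members of $\cH$. If there is no such $i$, we put $g^{\cH}_{\fb}(M):=\infty$.
\end{defi}

\begin{thm}\label{ann}
For every Noetherian $G$-graded ring $R$ and every such $\cH$,
$$g^{\cH}_{\fb}(M)=f^{\fa(\cH)}_{\fb}(M)=\lambda^{\fa(\cH)}_{\fb}(M).$$
\end{thm}

\begin{proof}
Write $\fa:=\fa(\cH)$. Suppose that $\cS(H^i_{\fb}(M))$ is covered by $\nu$ cosets of members of $\cH$. Let $u\in R_d$, where $d$ lies in no member of $\cH$. Then $d$ has infinite order modulo each member of $\cH$. So, for any $\gamma\in G$, the degrees $\gamma,\gamma+d,\ldots,\gamma+\nu d$ cannot all be supporting degrees, and hence $u^{\nu}H^i_{\fb}(M)=0$. This proves that $g^{\cH}_{\fb}(M)\leq f^{\fa}_{\fb}(M)$. (The counting is that of \cite[Lemma 5.14]{BS}.)

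The inequality $f^{\fa}_{\fb}(M)\leq\lambda^{\fa}_{\fb}(M)$ holds over every Noetherian ring; see \cite{Fal} and \cite[Reminder 5.19]{BS}.

Finally, let $j<\lambda^{\fa}_{\fb}(M)$, and let $(\fp,g)$ be $j$-critical for $M$. Then $\depth M_{\fp}+\delta(\fp)\leq j$, and so $\fa\subseteq\fp$. This means that $Q_{\fp}$ is covered by the members of $\cH$. The monoid $Q_{\fp}$ is Zariski dense in the irreducible space $\Q G_{\fp}$, so $G_{\fp}\subseteq\Q H\cap G=H$ for some $H\in\cH$. By Theorem \ref{main}, $\cS_j(M)$ therefore lies in finitely many cosets of members of $\cH$. Hence $j<g^{\cH}_{\fb}(M)$, and we conclude that $\lambda^{\fa}_{\fb}(M)\leq g^{\cH}_{\fb}(M)$.
\end{proof}

The first corollary shows that the hypothesis on $R$ in \cite[Theorem 5.21(ii)]{BS} can be deleted. Let $\mathbf e_1,\ldots,\mathbf e_r$ be the standard basis of $\Z^r$. An $\nn^r$-graded ring is {\em standard\/} if it is generated over $R_{\mathbf 0}$ by $R_{\mathbf e_1},\ldots,R_{\mathbf e_r}$.

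\begin{cor}\label{std}
Let $R$ be any standard $\nn^r$-graded Noetherian ring, let $\emptyset\neq\mathcal T\subseteq\nn^r$, and put $\fa:=\sum_{\mathbf m\in\mathcal T}R_{\mathbf m}R$. Then
$$\inf\left\{g^{\cP(\mathbf m)}_{\fb}(M):\mathbf m\in\mathcal T\right\}=f^{\fa}_{\fb}(M)=\lambda^{\fa}_{\fb}(M).$$
\end{cor}

\begin{proof}
As functions of $\fa$, both $f^{\fa}_{\fb}(M)$ and $\lambda^{\fa}_{\fb}(M)$ depend only on $\sqrt{\fa}$ and convert sums into infima. So we may assume that $\mathcal T=\{\mathbf m\}$. Let $\cH$ consist of the hyperplanes $\{\mathbf n\in\Z^r:n_l=0\}$ with $l\in\cP(\mathbf m)$. Then $g^{\cH}_{\fb}(M)=g^{\cP(\mathbf m)}_{\fb}(M)$. Since $R$ is standard, $\fa(\cH)=\prod_{l\in\cP(\mathbf m)}(R_{\mathbf e_l}R)$, and this ideal has the same radical as $R_{\mathbf m}R$. Now apply Theorem \ref{ann}.
\end{proof}

When the modules are finitely graded, that is, have only finitely many supporting degrees, we obtain those degrees exactly.

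\begin{cor}
Let $\fa$ be the ideal generated by the homogeneous elements of non-zero degree. Then $H^i_{\fb}(M)$ is finitely graded for all $i\leq j$ if and only if $j<\lambda^{\fa}_{\fb}(M)$. In that case,
$$\bigcup_{i\leq j}\cS(H^i_{\fb}(M))=\bigcup_{\fp\in\st\Var(\fa)}\ \bigcup_{t\leq j-\delta(\fp)}\cS\big(H^t_{\fp}(M_{(\fp)})\big).$$
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{ann} with the zero subgroup as the only member of $\cH$. The second follows from Theorem \ref{main}(i), because finite sets are closed and every prime ideal in a $j$-critical pair contains $\fa$.
\end{proof}

There is also a local-global principle over the base ring.

\begin{cor}
For every $\cH$, we have $g^{\cH}_{\fb}(M)=\inf_{\fm_0}g^{\cH}_{\fb R_{\fm_0}}(M_{\fm_0})$, where $\fm_0$ runs through the maximal ideals of $R_0$.
\end{cor}

\begin{proof}
Localization at $\fm_0$ creates no new supporting degrees, so the inequality $\leq$ is clear. Suppose that $g^{\cH}_{\fb}(M)<\infty$. By Theorem \ref{ann}, this number equals $\depth M_{\fp}+\height\fq/\fp$ for some prime ideals $\fp\not\supseteq\fa(\cH)$ and $\fq\supseteq\fb+\fp$. Choose $\fm_0\supseteq\fq\cap R_0$. Localization at $\fm_0$ changes neither the depth nor the height, and it commutes with the formation of $\fa(\cH)$. Theorem \ref{ann} for $R_{\fm_0}$ now gives the reverse inequality.
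\end{proof}

\section{\sc Anchor points for arbitrary graded ideals}\label{ap}

Theorem \ref{main} says nothing more once $\cL_j(M)=G$. Anchor points supply a one-sided bound that remains informative in this situation.

\begin{defi}
Let $Q$ be the submonoid of $G$ generated by $\cS(R)$. For $\fp\in\st\Spec(R)$ and $t\in\nn$, put
$$\anch^t(\fp,M):=\cS\big(\st\Ext^t_R(R/\fp,M)_{(\fp)}\big).$$
This is a union of cosets of $G_{\fp}$.

If $R$ is standard $\nn^r$-graded, then $G_{\fp}$ is spanned by the $\mathbf e_l$ with $l\notin\dir(\fp):=\{l:R_{\mathbf e_l}\subseteq\fp\}$. Let $\phi(\fp):\Z^r\to\Z^{\#\dir(\fp)}$ be the projection onto the coordinates in $\dir(\fp)$. When $\dir(\fp)\neq\emptyset$, the image of $\anch^t(\fp,M)$ under $\phi(\fp)$ is the set of $t$th level anchor points of \cite[Definitions 2.8]{BS}.
\end{defi}

Finiteness for one prime ideal at a time was proved, in the standard case, in \cite[Theorem 2.11]{BS}. We need it for all prime ideals simultaneously.

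\begin{lem}\label{afin}
Let $t\in\nn$. Only finitely many cosets have the form $g+G_{\fp}$ with $\fp\in\st\Spec(R)$ and $g\in\anch^t(\fp,M)$.
\end{lem}

\begin{proof}
Write $R=R_0[x_1,\ldots,x_n]$ with the $x_l$ homogeneous. It suffices to treat the prime ideals $\fp$ for which $\{l:x_l\notin\fp\}$ is a given set $I$. Let $J$ be the ideal generated by the $x_l$ with $l\notin I$, and let $H$ be the subgroup generated by the degrees of the $x_l$ with $l\in I$. Then $J\subseteq\fp$, $\cS(R/J)\subseteq H$ and $G_{\fp}=H$.

The module $R/\fp$ has a resolution by finitely generated graded free $R/J$-modules whose generators have degrees in $H$. Therefore the spectral sequence
$$\st\Ext^a_{R/J}\big(R/\fp,\st\Ext^i_R(R/J,M)\big)\Longrightarrow\st\Ext^{a+i}_R(R/\fp,M)$$
shows that
$$\anch^t(\fp,M)\subseteq\bigcup_{i\leq t}\cS\big(\st\Ext^i_R(R/J,M)\big)+H.$$
The right-hand side does not depend on $\fp$. It is a finite union of cosets of $H$, because each $\st\Ext^i_R(R/J,M)$ is a finitely generated $R/J$-module.
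\end{proof}

\begin{thm}\label{anc}
For every graded ideal $\fb$ and every $j\in\nn$,
$$\cS_j(M)-Q=\bigcup_{t\leq j}\ \bigcup_{\fp\in\st\Var(\fb)}\big(\anch^t(\fp,M)-Q\big).$$
This set is a finite union of sets of the form $g+G_{\fp}-Q$ with $\fp\in\st\Var(\fb)$.
\end{thm}

\begin{note}
Suppose that $R$ is standard and that $\sqrt{\fb}$ contains some $R_{\mathbf e_l}$. Projecting onto the coordinates $l$ with this property and taking maximal elements, one recovers the formula for ends in \cite[Theorem 3.6]{BS}. The proof of the inclusion $\subseteq$ below follows the arguments of \cite[Theorems 2.7 and 3.6]{BS}.
\end{note}

\begin{proof}
Let $\fp\in\st\Var(\fb)$. The module $R/\fp$ has a resolution by finitely generated graded free $R$-modules whose generators have degrees in $Q$. Hence
$$\cS\big(\st\Ext^a_R(R/\fp,N)_{(\fp)}\big)\subseteq\cS(N)-Q$$
for every graded module $N$ and every $a$. The spectral sequence
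$$\st\Ext^a_R(R/\fp,H^i_{\fb}(M))\Longrightarrow\st\Ext^{a+i}_R(R/\fp,M)$$
then gives $\anch^t(\fp,M)\subseteq\cS_j(M)-Q$ for $t\leq j$. This proves the inclusion $\supseteq$.

For the converse, let $E^{\bullet}$ be the minimal $\st$injective resolution of $M$. By \cite[\S1.3]{GW}, we can write
$$E^t\cong\bigoplus_{\alpha}\st E(R/\fp_{\alpha})(-g_{\alpha}),$$
with $\fp_{\alpha}\in\st\Spec(R)$ and $g_{\alpha}\in G$. The module $H^t_{\fb}(M)$ is a subquotient of the sum of the terms with $\fp_{\alpha}\supseteq\fb$. Each non-zero homogeneous element of $\st E(R/\fp_{\alpha})$ has a non-zero homogeneous multiple in $R/\fp_{\alpha}$. So the term indexed by $\alpha$ has its supporting degrees in $g_{\alpha}+G_{\fp_{\alpha}}-Q$.

It remains to check that $g_{\alpha}\in\anch^t(\fp,M)$ for $\fp=\fp_{\alpha}$. Homogeneous localization preserves $\st$essential extensions \cite[Lemma 1.6]{BS}, and every graded module over $R_{(\fp)}/\fp R_{(\fp)}$ is free \cite[Theorem 1.1.4]{GW}. Hence the complex $(0:_{E^{\bullet}_{(\fp)}}\fp)$ has zero differentials, and
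$$\st\Ext^t_R(R/\fp,M)_{(\fp)}\cong\big(0:_{E^t_{(\fp)}}\fp\big).$$
This module contains a copy of $(R/\fp)(-g_{\alpha})_{(\fp)}$, which is non-zero in degree $g_{\alpha}$.

The final assertion follows from Lemma \ref{afin}.
\end{proof}

We end with the ideal $R_+=\bigoplus_{\mathbf n\in\N^r}R_{\mathbf n}$, which lies outside the scope of \cite[Theorem 3.6]{BS}. Here $\Z^r$ is ordered componentwise.

\begin{cor}\label{rplus}
Let $R$ be standard $\nn^r$-graded, and let $j\in\nn$ and $\mathbf n\in\Z^r$. The following statements are equivalent:
\begin{enumerate}
\item $H^i_{R_+}(M)_{\mathbf m}=0$ for all $i\leq j$ and all $\mathbf m\geq\mathbf n$;
\item there are no $\fp\in\st\Var(R_+)$, $t\leq j$ and $\mathbf a\in\anch^t(\fp,M)$ with $\phi(\fp)(\mathbf n)\leq\phi(\fp)(\mathbf a)$.
\end{enumerate}
Moreover, {\rm (ii)} need be tested only on a finite set of pairs $(\fp,\mathbf a)$ that does not depend on $\mathbf n$.
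\end{cor}

\begin{proof}
Take $\fb=R_+$ in Theorem \ref{anc}, and subtract $\nn^r\supseteq Q$ from both sides. Statement (i) says that $\mathbf n\notin\cS_j(M)-\nn^r$. Also, $\mathbf n\in\mathbf a+G_{\fp}-\nn^r$ if and only if $\phi(\fp)(\mathbf n)\leq\phi(\fp)(\mathbf a)$.
\end{proof}

\begin{rmk}
For large $j$, statement (i) describes the vanishing region underlying the multi-graded $a^*$-invariant of \cite{Ha} and \cite{CH}. Thus anchor points determine that region, although we obtain no formula for the multi-graded regularity itself.

Chardin and Holanda \cite[\S3]{CH} proved that the set $\bigcup_i\cS(H^i_{R_+}(M))-\nn^r$ is the union of the corresponding sets for the ideals $R_{\mathbf e_1}R,\ldots,R_{\mathbf e_r}R$; they need no finiteness assumptions on $R_{\mathbf 0}$ or $M$. In our Noetherian setting, Theorem \ref{anc} gives this decomposition for each $j$ separately and for any product of graded ideals, because $\st\Var(\fb\fb')=\st\Var(\fb)\cup\st\Var(\fb')$.
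\end{rmk}

\end{document}
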